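\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline u}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Global stability of traveling wave solutions for nonlocal viscous conservation laws with optimal decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shock profiles of scalar conservation laws with Riesz-Feller diffusion of order $1<\alpha\le2$.
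For convex fluxes and small perturbations with integrable anti-derivative, Achleitner and Ueda obtained the decay rate $t^{-1/(2\alpha)}$ in $L^2$.
We prove the rate $t^{-1/\alpha}$ in every $L^p$, for perturbations of any size and with the Lax condition in place of convexity, and we show that it is optimal.
A spatial weight of order $\beta$ improves the exponent to $\beta+1/\alpha$.
For $\alpha<2$ this improvement stops at the exponent $1+\alpha$, and we compute the leading term of the perturbation.

\smallskip\noindent
\textbf{keywords:} Riesz-Feller operator, fractal Burgers equation, traveling wave solutions, large perturbations, optimal decay rates
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the large-time behavior of bounded solutions of the Cauchy problem
\begin{equation}\label{eq:CL}
 \partial_t u+\partial_x f(u)=D^\alpha_\theta u\quad\text{for }(x,t)\in\R\times(0,\infty),\qquad u(\cdot,0)=u_0\in L^\infty(\R).
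\end{equation}
Throughout, $f\in C^2(\R)$, $1<\alpha\le2$ and $|\theta|\le2-\alpha$.
The Riesz-Feller operator $D=D^\alpha_\theta$ has the Fourier symbol $-|k|^\alpha\exp(\mathrm i\sgn(k)\theta\pi/2)$.
For $\alpha=2$ it equals $\partial_x^2$. For $\alpha<2$ there are $c_\pm\ge0$ with $c_++c_->0$ such that
\begin{equation}\label{eq:D}
 Dv(x)=\int_\R\big(v(x+z)-v(x)-zv'(x)\big)\nu(z)\dd z,\qquad \nu(z)=c_\pm|z|^{-1-\alpha}\quad\text{for }\pm z>0,
\end{equation}
see \cite[Proposition 2.3]{AK}. This formula also defines $D$ on functions that do not decay.
The choice $\theta=0$, $f(u)=u^2$ gives the fractal Burgers equation.

By a \emph{profile} we mean a non-increasing function $\ub$ with limits $\ub(\pm\infty)=u_\pm$, $u_+<u_-$, such that $\ub(x-st)$ solves the equation in \eqref{eq:CL}.
The speed is then $s=(f(u_+)-f(u_-))/(u_+-u_-)$.
Our only structural assumption is the Lax condition
\begin{equation}\label{Lax}
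 a_+:=f'(u_+)-s<0<a_-:=f'(u_-)-s .
\end{equation}
If $f$ is convex, every profile satisfies \eqref{Lax}.
Profiles were constructed in \cite{AHS11,CA} for a one-sided operator and convex flux, and by Chmaj \cite{Chmaj} for the fractal Burgers equation.
So that our results do not rest on an existence assumption, Appendix~\ref{app} contains a short construction for all $\alpha$ and $\theta$ under the strict chord condition of Oleinik.

For $\alpha=2$ the stability theory of profiles goes back to Il'in and Oleinik \cite{IO}.
Kawashima and Matsumura \cite{KM} converted spatial weights on the anti-derivative of the perturbation into decay in time, and Matsumura and Nishihara \cite{MN} extended this to non-convex fluxes.
Pointwise bounds are due to Howard \cite{Howard}.
For large perturbations, Freist\"uhler and Serre \cite{FS} proved $L^1$ stability, and Nishihara and Zhao \cite{NZ} obtained convergence rates; see \cite{DYY} for perturbations that do not decay.
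Burgers equations in which a dispersive or fractional term is added to the viscosity $\partial_x^2$ are treated in \cite{BBHY,SS}.

Much less is known for $\alpha<2$.
Akopian, Kang and Vasseur \cite{AKV} studied the inviscid limit for large perturbations on bounded time intervals.
The closest earlier work is that of Achleitner and Ueda \cite{AU}. Put
\[
 U(x,t):=u(x+st,t)-\ub(x),\qquad U_0:=u_0-\ub=W_0'.
\]
Their main result \cite[Theorem 2]{AU} states that
\begin{equation}\label{AUrate}
 \norm{U(t)}_{L^2}\le C\big(\norm{W_0}_{H^1}+\norm{W_0}_{W^{1,1}}\big)(1+t)^{-1/(2\alpha)}
\end{equation}
if $f$ is smooth and convex and $W_0\in W^{1,1}\cap W^{1,\infty}$ is small in $W^{1,1}$.
They also point out that the weighted method of \cite{KM} is hard to carry over to \eqref{eq:CL}.

Our main result doubles the exponent in \eqref{AUrate}, covers all $L^p$ norms, and needs neither smallness nor convexity.
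In Theorems~\ref{thm:main}--\ref{thm:asym} and Corollary~\ref{cor}, $\ub$ is a fixed profile satisfying \eqref{Lax}.

\begin{theorem}\label{thm:main}
For every $M>0$ there is a constant $C$ with the following property. If
\begin{equation}\label{dataA}
 u_0=\ub+W_0',\qquad \norm{u_0}_{L^\infty}+\norm{W_0}_{L^1}\le M,
\end{equation}
then the unique global solution of \eqref{eq:CL} satisfies
\begin{equation}\label{decay}
 \norm{U(t)}_{L^p}\le C\norm{W_0}_{L^1}\,t^{-1/\alpha}\qquad\text{for } t\ge1,\ 1\le p\le\infty .
\end{equation}
\end{theorem}

The next theorem takes the location of the initial perturbation into account. Fix $0<\sigma<1$ and put $\jb{y}:=1+|y|$ and
\[
 I_t:=\big[-\sigma a_-t,\ \sigma|a_+|t\big].
\]
This is the set of points that the far-field speeds carry into the shock by time $\sigma t$.
Let $\omega:=1+\alpha$ if $\alpha<2$, and let $\omega\ge3$ be arbitrary if $\alpha=2$.

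\begin{theorem}\label{thm:weight}
Under assumption \eqref{dataA} we have, for $t\ge1$ and $1\le p\le\infty$,
\begin{equation}\label{masterA}
 \norm{U(t)}_{L^p}\le Ct^{-\omega}\int_{I_t}\jb{y}|W_0|\dd y+Ct^{-1/\alpha}\int_{\R\setminus I_t}|W_0|\dd y .
\end{equation}
In particular, for every $\beta\ge0$,
\begin{equation}\label{weighted}
 \norm{U(t)}_{L^p}\le C_\beta\norm{\jb{\cdot}^\beta W_0}_{L^1}\,t^{-\min\{\beta+1/\alpha,\,\omega\}} .
\end{equation}
Suppose instead of \eqref{dataA} that
\begin{equation}\label{dataB}
 \alpha<2,\qquad \norm{u_0}_{L^\infty}+\norm{U_0}_{L^1}\le M,\qquad \int_\R U_0\dd y=0,
\end{equation}
and put $W_0(x):=\int_{-\infty}^xU_0\dd y$. Then, for the same $t$ and $p$,
\begin{equation}\label{masterB}
 \norm{U(t)}_{L^p}\le Ct^{-1-\alpha}\int_{I_t}\jb{y}|W_0|\dd y+C\int_{\R\setminus I_t}|U_0|\dd y ,
\end{equation}
and the right-hand side tends to zero as $t\to\infty$. The constants depend on $u_0$ only through $M$.
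\end{theorem}

For a fixed datum, \eqref{masterA} gives $\norm{U(t)}_{L^p}=o(t^{-1/\alpha})$. No better rate holds in any $L^p$, even for the small data of \cite{AU}.

\begin{theorem}\label{thm:opt}
Let $\beta\ge0$ with $\beta+1/\alpha<\omega$, and let $e(t)>0$ tend to zero as $t\to\infty$.
There is a smooth $W_0$, with $\norm{\jb{\cdot}^\beta W_0}_{L^1}+\norm{W_0}_{W^{3,1}}$ arbitrarily small, such that
\[
 \limsup_{t\to\infty}\ \frac{t^{\beta+1/\alpha}}{e(t)}\,\norm{U(t)}_{L^p}=\infty\qquad\text{for all }1\le p\le\infty .
\]
\end{theorem}

For data with power tails, and for localized data, we identify the leading term.

\begin{theorem}\label{thm:asym}
Assume \eqref{dataB} and $|x|^\mu W_0(x)\to A_\pm\in\R$ as $x\to\pm\infty$, where $0<\mu\le1+\alpha$.
Let $W(x,t)=\int_{-\infty}^xU(y,t)\dd y$. Put $\mathcal M:=0$ if $\mu<1+\alpha$. If $\mu=1+\alpha$, then $W\in L^1(\R\times(0,\infty))$ and we put $\mathcal M:=\int_0^\infty\int_\R W\dd x\dd t$.
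With $\ell_\pm:=(A_\pm+c_\mp\mathcal M)|a_\pm|^{-\mu}$ we have
\[
 \lim_{t\to\infty}\Big\|t^\mu U(t)-\frac{\ell_--\ell_+}{u_--u_+}\,\ub'\Big\|_{L^\infty}=0,
 \qquad \liminf_{t\to\infty}t^\mu\norm{U(t)}_{L^1}\ge2\max\{|\ell_-|,|\ell_+|\}.
\]
\end{theorem}

A localized perturbation with non-zero mass lies outside the class of \cite{AU}, because its anti-derivative relative to the shifted profile is not integrable. It converges at a different rate.

\begin{corollary}\label{cor}
Let $\alpha<2$, and let $u_0-\ub$ be bounded and compactly supported with integral $(u_--u_+)x_0\ne0$. Put $\ub_*:=\ub(\cdot-x_0)$.
Then $\norm{u(\cdot+st,t)-\ub_*}_{L^p}$ is of exact order $t^{1-\alpha}$ for all $1\le p\le\infty$, and uniformly on $\R$,
\[
 t^{\alpha-1}\big(u(\cdot+st,t)-\ub_*\big)\longrightarrow-\frac{x_0}{\alpha(\alpha-1)}\Big(\frac{c_+}{a_-^{\alpha}}+\frac{c_-}{|a_+|^{\alpha}}\Big)\ub_*' .
\]
\end{corollary}

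\begin{remark}
Let $\alpha<2$, and let $W_0\ge0$ be Lipschitz, compactly supported and non-zero. Then $W\ge0$ and $\mathcal M>0$.
By Theorems~\ref{thm:weight} and~\ref{thm:asym}, $\norm{U(t)}_{L^1}$ is of exact order $t^{-1-\alpha}$, so the exponent $\omega$ cannot be increased.
The same holds in all $L^p$ unless $c_+a_-^{-1-\alpha}=c_-|a_+|^{-1-\alpha}$.
In this balanced case, which includes the fractal Burgers equation, the norms with $p>1$ are $o(t^{-1-\alpha})$ for such data. We do not determine their exact order.
\end{remark}

\begin{remark}
Condition \eqref{Lax} cannot be dropped from Theorem~\ref{thm:main}: Proposition~\ref{prop:sonic} gives a counterexample with $\alpha=2$ and $f'(u_+)=s$.
Such sonic shocks occur only for non-convex fluxes, and we prove no decay rates for them.
\end{remark}

We use the anti-derivative $W$, as in \cite{IO,KM,AU}, but no energy estimates.
We regard the equation for $W$ as a linear equation whose drift depends on the solution, and we use only the far-field behavior of this drift.
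On each side of the shock we compare $W$ with the constant-coefficient evolution that transports toward the shock.
The error caused by the slowly decaying tails of the profile is integrable in time because $\alpha+1/\alpha>2$.
Near the shock we use a barrier.
For this we separate the long jumps in \eqref{eq:D} and apply exponential weights to the remaining operator, a device taken from the theory of jump processes \cite{Meyer,BGK}.
Lyapunov functions have been used by Lafleche \cite{Lafleche} and Porretta \cite{Porretta} to obtain algebraic rates for linear fractional Fokker-Planck equations with confining drift. The equation for $U$ is of this type.

Section~\ref{sec:ref} sets up the linear problem, and Section~\ref{sec:lin} contains its decay estimates.
Theorems~\ref{thm:main} and~\ref{thm:weight} are proved in Section~\ref{sec:rates}, and the remaining results in Section~\ref{sec:opt}.
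Appendix~\ref{app} deals with the profiles.

\bigskip\noindent
\textbf{Notation.}
We abbreviate $\norm{\cdot}_p:=\norm{\cdot}_{L^p(\R)}$, and $C_0$ is the space of continuous functions vanishing at $\pm\infty$.
We fix smooth functions $\zeta,\chi:\R\to[0,1]$. The function $\zeta$ is even, is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. The function $\chi$ is non-increasing, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$.
We set $\Gamma(v,w):=D(vw)-vDw-wDv$. This equals $2v'w'$ for $\alpha=2$, and for $\alpha<2$,
\[
 \Gamma(v,w)(x)=\int_\R\big(v(x+z)-v(x)\big)\big(w(x+z)-w(x)\big)\nu(z)\dd z .
\]
The letters $c$ and $C$ denote generic positive constants.

\section{Reformulation as a linear problem}\label{sec:ref}

We pass to the frame moving with speed $s$ and replace $f(v)$ by $f(v)-f(u_-)-s(v-u_-)$.
From now on, therefore, $s=0$, $f(u_\pm)=0$ and $a_\pm=f'(u_\pm)$.
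Formally, the anti-derivative of $U=u-\ub$ solves
\begin{equation}\label{eq:W}
 \partial_tW=LW,\qquad L:=D-b(x,t)\partial_x,
\end{equation}
with the drift
\begin{equation}\label{eq:b}
 b:=\int_0^1f'(\ub+\vartheta U)\dd\vartheta .
\end{equation}
In this section we collect the elementary properties of \eqref{eq:W} and justify this reformulation.

The kernel $G_t(x)=t^{-1/\alpha}G_1(t^{-1/\alpha}x)$ of $e^{tD}$ is a smooth probability density with $G_1(0)>0$, see \cite{AK,Zolotarev}.
A dyadic decomposition of its Fourier integral near $k=0$ gives the standard bound $|\partial_x^jG_1(x)|\le C_j\jb{x}^{-1-\alpha}$. Hence
\begin{equation}\label{kernel}
 \norm{\partial_x^jG_t}_1\le Ct^{-j/\alpha},\qquad \int_{|x|\ge d}|\partial_x^jG_t|\dd x\le Ct^{1-j/\alpha}d^{-\alpha}\qquad(j=0,1,2).
\end{equation}
For $\rho\ge1$ we define the long-jump operator
\[
 J_\rho v(x):=\int_\R v(x+z)\nu_\rho(z)\dd z,\qquad \nu_\rho(z):=\big(1-\zeta(z/\rho)\big)\nu(z),
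\]
with the convention $\nu_\rho:=0$ if $\rho=\infty$ or $\alpha=2$. By scaling,
\begin{equation}\label{nu}
 \norm{\nu_\rho}_1=c_0\rho^{-\alpha},\qquad \norm{\nu_\rho}_\infty+\norm{\nu_\rho'}_1\le C\rho^{-1-\alpha},
\end{equation}
where $c_0>0$ if $\alpha<2$.

\begin{lemma}\label{lem:P}
Let $b$ be any bounded measurable function, $1\le\rho\le\infty$, and $g\in L^p$ with $p\in\{1,\infty\}$.
The problem $\partial_tw=(L-J_\rho)w$, $w(r)=g$, has a unique mild solution $w(t)=P_\rho(t,r)g$ with
\begin{equation}\label{local}
 \norm{w(t)}_p+(t-r)^{1/\alpha}\norm{\partial_xw(t)}_p\le C_T\norm{g}_p\qquad\text{for }0<t-r\le T .
\end{equation}
The evolution families $P_\rho$ and $P:=P_\infty$ have the following properties. The constants are independent of $\rho$ and $r$, and depend on $b$ only through $\sup|b|$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} If $t-r\le1$, then $\norm{P_\rho(t,r)g-G_{t-r}*g}_p\le C(t-r)^{1-1/\alpha}\norm{g}_p$ and $\norm{\partial_xP(t,r)g}_\infty\le C\norm{g'}_\infty$. Moreover, $\norm{P(r+1,r)g}_{C^{1,(\alpha-1)/2}}\le C\norm{g}_\infty$.
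\item\label{P2} $|P_\rho(t,r)g|\le P_\rho(t,r)|g|\le P(t,r)|g|$ and $P_\rho(t,r)1=\exp(-(t-r)\norm{\nu_\rho}_1)$.
\item\label{P3} If $g'\in L^1$, then $\norm{\partial_xP(t,r)g}_1\le\norm{g'}_1$. In this case $P(t,r)g$ has the same limits at $\pm\infty$ as $g$, and it is non-increasing if $g$ is.
\item\label{P4} If $\psi$ is continuous on $\R\times[r,t]$, and $\psi$, $\partial_x\psi$ and the distribution $F=(\partial_t-L+J_\rho)\psi$ are bounded, then $\psi(t)=P_\rho(t,r)\psi(r)+\int_r^tP_\rho(t,\tau)F(\tau)\dd\tau$. Moreover,
\[
 P(t,r)=P_\rho(t,r)+\int_r^tP(t,\tau)J_\rho P_\rho(\tau,r)\dd\tau .
\]
\item\label{P5} If the drifts and the data converge boundedly almost everywhere, then the solutions and their $x$-derivatives converge pointwise for $t>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mild formulation is
\[
 w(t)=G_{t-r}*g-\int_r^tG_{t-\tau}*(b\,\partial_xw+J_\rho w)(\tau)\dd\tau .
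\]
Use as a norm the supremum of the left-hand side of \eqref{local}.
By \eqref{kernel}, the integral operator has norm at most $CT^{1-1/\alpha}$ for $T\le1$.
So the Neumann series converges on intervals of a fixed length. This gives existence, uniqueness, \eqref{local} and the first bound in \ref{P1}.
The other two bounds follow by differentiating the formula. For the last one we use that the H\"older seminorm of order $(\alpha-1)/2$ of $G_t'*v$ is at most $Ct^{-(\alpha+1)/(2\alpha)}\norm{v}_\infty$, which is integrable at $t=0$.
In each identity of \ref{P4}, both sides solve the same integral equation.
Dominated convergence in each term of the Neumann series gives \ref{P5}.

By \ref{P5} and density, it suffices to prove \ref{P2} and \ref{P3} for smooth $b$ and $g$ with bounded derivatives. Then $w$ is a classical solution.
For $\alpha<2$, the operator $D-J_\rho$ is the sum of an operator of the form \eqref{eq:D} with kernel $\nu-\nu_\rho\ge0$, a constant drift, and multiplication by $-\norm{\nu_\rho}_1$.
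So, as for $\alpha=2$, the maximum principle shows that $P_\rho$ preserves positivity, and \ref{P2} follows with \ref{P4}.
For $\rho=\infty$, the derivative $v=\partial_xw$ solves $\partial_tv+\partial_x(bv)=Dv$.
This equation preserves signs and integrals, so it does not increase the $L^1$ norm.
Finally, $w(t)-G_{t-r}*g\in W^{1,1}$ if $g'\in L^1$, so the limits at $\pm\infty$ are preserved.
\end{proof}

We record two consequences, valid for $1\le p\le\infty$. Since $\norm{g}_\infty\le\norm{g'}_1$ for $g\in C_0$, \eqref{local}, \ref{P2} and \ref{P3} give
\begin{equation}\label{smooth}
 \norm{\partial_xP(t,r)g}_p\le C\norm{g'}_1\qquad\text{for }g\in C_0,\ t-r\ge\tfrac12 .
\end{equation}
Next, \ref{P4} gives for $t\ge1$
\begin{equation}\label{split}
 P(t,0)=P(t,t-1)P_\rho(t-1,0)+\int_0^{t-1}P(t,\tau)J_\rho P_\rho(\tau,0)\dd\tau .
\end{equation}
By \eqref{local} and \eqref{smooth}, this implies
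\begin{equation}\label{splitest}
 \norm{\partial_xP(t,0)g}_p\le C\norm{P_\rho(t-1,0)g}_1+C\norm{\nu_\rho'}_1\int_0^{t-1}\norm{P_\rho(\tau,0)g}_1\dd\tau .
\end{equation}

\begin{lemma}\label{lem:CP}
Problem \eqref{eq:CL} has a unique bounded global mild solution $u$.
It solves the linear equation \eqref{eq:W} with drift $f'(u)$, and $\norm{u(t)}_\infty\le\norm{u_0}_\infty$.
If $u_0=\ub+W_0'$ with $W_0\in W^{1,\infty}$, and $P$ corresponds to the drift \eqref{eq:b}, then $U=\partial_xW$ with $W(t):=P(t,0)W_0$.
\end{lemma}

\begin{proof}
For smooth $f$, well-posedness is proved in \cite{DGV,AHS14}.
For $f\in C^2$, modify $f$ outside a large interval so that $f'$ is bounded.
Then $u(t)=G_t*u_0-\int_0^tG'_{t-\tau}*f(u(\tau))\dd\tau$ has a unique global solution by contraction.
Gronwall's inequality for difference quotients gives $\norm{\partial_xu(t)}_\infty\le C_Tt^{-1/\alpha}$ for $t\le T$.
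So $u$ solves the linear problem with drift $f'(u)$. Now \ref{P2} gives the bound on $u$, which makes the modification irrelevant.
Finally, $U$ and $\partial_xW$ both solve $v(t)=G_t*U_0-\int_0^tG'_{t-\tau}*(bv)(\tau)\dd\tau$, so they coincide.
\end{proof}

In particular, \ref{P1} shows that every profile belongs to $C^{1,(\alpha-1)/2}$. Since $\ub'\in L^1$, also $\ub'\in C_0$.
Each of the assumptions \eqref{dataA} and \eqref{dataB} implies $W_0\in C_0$ and bounds $\norm{W_0}_{W^{1,\infty}}$ in terms of $M$.

\section{Decay estimates for the linear problem}\label{sec:lin}

In this section $b$ is any measurable function such that
\begin{equation}\label{H}
 |b(x,t)-a_\pm|\le K\jb{x}^{-\gamma}+K_0(1+t)^{-\gamma}\qquad\text{for }\pm x\ge0,\ t\ge0,
\end{equation}
where $a_+<0<a_-$, $0\le K_0\le K$ and $1-1/\alpha<\gamma\le\alpha-1$.
Constants depend on $b$ only through $a_\pm$, $\gamma$ and $K$.
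The drift $b(\cdot,r+\cdot)$ again satisfies \eqref{H}, so every estimate for $P(t,0)$ also holds for $P(r+t,r)$, uniformly in $r\ge0$.
Our aim is the following theorem.

\begin{theorem}\label{thm:lin}
Assume \eqref{H} and let $g\in L^1$. Then
\begin{align}
 \norm{P(t,0)g}_1+t^{1/\alpha}\norm{\partial_xP(t,0)g}_1&\le C\norm{g}_1\qquad\text{for }t>0,\label{linA}\\
 \int_0^\infty\norm{P(t,0)g}_1\dd t&\le C\norm{\jb{\cdot}g}_1 .\label{linB}
\end{align}
If $t\ge1$ and $g$ vanishes outside $I_t$, then
\begin{equation}\label{linC}
 \norm{\partial_xP(t,0)g}_p\le Ct^{-\omega}\norm{\jb{\cdot}g}_1\qquad\text{for }1\le p\le\infty .
\end{equation}
\end{theorem}

We start with a Lyapunov function. Its construction uses no sign condition on $b$ in the shock layer.

\begin{lemma}\label{lem:h}
There are $q>1$, $t_0>0$ and a smooth function $h\ge0$ with bounded $h'$ and $h''$ such that
\[
 h(x)\ge c|x|-C,\qquad h\le d+C\ \text{ on }I_d\text{ for all }d\ge0,\qquad Lh\ge2q-1\ \text{ for }t\ge t_0 .
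\]
\end{lemma}

\begin{proof}
Choose $q$ and $m$ with $1<2q-1<m<1/\sigma$. By \eqref{H} there are $R\ge1$ and $t_0$ such that $mb/a_\pm\ge2q-1$ for $\pm x\ge R$ and $t\ge t_0$. Let $t\ge t_0$.

For $n\ge1$ define a convex Lipschitz function $h_0$ by $h_0(0)=h_0'(0)=0$ and $h_0''(x)=\zeta(x/(4R))\cosh(nx)$.
For $|x|\le R$ we have
\[
 |h_0'(x)|\le n^{-1}\cosh(nx),\qquad Dh_0(x)\ge c\,n^{\alpha-2}\cosh(nx).
\]
For $\alpha<2$ the second bound follows by restricting \eqref{eq:D} to $|z|\le1/n$.
Since $\alpha>1$, we can fix $n$ so large that $Lh_0\ge c$ on $[-R,R]$.
For $|x|\ge R$ we have $Dh_0\ge0$ and $-bh_0'\ge c$. Thus $Lh_0\ge c_1>0$ on $\R$.

Put $h_1:=(A+h_0)^{1/2}$. Then $2h_1Lh_1=Lh_0-\Gamma(h_1,h_1)$ and
\[
 |h_1(x+z)-h_1(x)|^2\le C\min\{z^2/A,|z|\}.
\]
For large $A$ we get $\Gamma(h_1,h_1)\le c_1/2$, and hence $Lh_1\ge c_1/(4h_1)$.

Finally let $h_2\ge0$ be smooth and convex with $h_2'=-m/a_\pm$ for $\pm x\ge R$.
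Then $Lh_2$ is bounded, and $Lh_2\ge2q-1$ for $|x|\ge R$.
So $h:=h_2+A'h_1$ satisfies $Lh\ge2q-1$ on $\R$ if $A'$ is large.
On $I_d$ we have $h\le m\sigma d+C(1+d)^{1/2}\le d+C$.
\end{proof}

\begin{lemma}\label{lem:barrier}
There are $\kappa>0$ and $\rho_0\ge1$ such that for $\rho_0\le\rho<\infty$ the number $\lambda:=\kappa\rho^{-1}\log\rho$ lies in $[1/\rho,1]$, and
\[
 \norm{P_\rho(t,r)\one_{I_d}}_1\le C\rho\,e^{\lambda(d-q(t-r))}\qquad\text{for }d\ge0,\ t\ge r\ge0 .
\]
\end{lemma}

\begin{proof}
Let $H:=\norm{h'}_\infty$, $\kappa:=(\alpha-1)/(2H)$ and $\psi:=e^{-\lambda h}$.
For $\alpha<2$ we write $\Delta:=h(x+z)-h(x)$ and compute
\[
 \frac{(L-J_\rho)\psi}{\psi}=-\lambda Lh+\int_\R(e^{-\lambda\Delta}-1+\lambda\Delta)(\nu-\nu_\rho)\dd z+\int_\R(\lambda\Delta-1)\nu_\rho\dd z .
\]
Since $|\Delta|\le H|z|$ and $\nu-\nu_\rho$ is supported in $[-\rho,\rho]$, the sum of the two integrals is at most
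\[
 C\lambda^2\rho^{2-\alpha}e^{\lambda H\rho}+C\lambda\rho^{1-\alpha}\le C\lambda\rho^{(1-\alpha)/2}\log\rho .
\]
For $\alpha=2$ the integrals are replaced by $\lambda^2(h')^2$.
In both cases this error is at most $(q-1)\lambda$ for large $\rho$.
Hence $(L-J_\rho)\psi\le-q\lambda\psi$ for $t\ge t_0$, and $(L-J_\rho)\psi\le C\psi$ for $t\le t_0$.
By \ref{P2} and \ref{P4}, $P_\rho(t,r)\psi\le Ce^{-q\lambda(t-r)}\psi$.
It remains to note that $\one_{I_d}\le Ce^{\lambda d}\psi$ and $\norm{\psi}_1\le C/\lambda\le C\rho$.
\end{proof}

Next we compare $P$ with the constant-coefficient evolutions $S_\pm(t)g:=(G_t*g)(\cdot-a_\pm t)$. Put $\eta:=\gamma+1/\alpha-1>0$.

\begin{lemma}\label{lem:far}
Let $g\in L^1$, $w(t):=P(t,0)g$ and $V(t):=\sup_{0<\tau\le t}\tau^{1/\alpha}\norm{\partial_xw(\tau)}_1$.
For $R\ge1$, $0\le r<t$ and $j=0,1$,
\[
 \big\|\partial_x^j\big(w(t)-S_\pm(t-r)w(r)\big)\big\|_{L^1(\pm x>R)}\le Ct^{-j/\alpha}\big(R^{-\eta}+K_0(1+r)^{-\eta}\big)V(t).
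\]
\end{lemma}

\begin{proof}
We treat the upper sign; the lower one is symmetric. By Duhamel's formula, the function to be estimated is
\[
 \int_r^t\int_\R\partial_x^jG_{t-\tau}\big(x+|a_+|(t-\tau)-y\big)\,\big(a_+-b(y,\tau)\big)\,\partial_yw(y,\tau)\dd y\dd\tau .
\]
Let $d:=R+|a_+|(t-\tau)$. For $y\ge d/2$, \eqref{H} and $\tau\ge r$ give
\[
 |a_+-b(y,\tau)|\le C(R+t-\tau)^{-\gamma}+CK_0(1+r+\tau)^{-\gamma}.
\]
For $y<d/2$ and $x>R$, the argument of the kernel exceeds $d/2$. There we use the boundedness of $b$, the second bound in \eqref{kernel}, and
\[
 (t-\tau)d^{-\alpha}\le C(R+t-\tau)^{1-\alpha}\le C(R+t-\tau)^{-\gamma}.
\]
So the norm in question is at most
\[
 CV(t)\int_r^t(t-\tau)^{-j/\alpha}\tau^{-1/\alpha}\big[(R+t-\tau)^{-\gamma}+K_0(1+r+\tau)^{-\gamma}\big]\dd\tau .
\]
With $m:=\min\{\tau,t-\tau\}$, the integrand is bounded by
\[
 Ct^{-j/\alpha}m^{-1/\alpha}\big[(R+m)^{-\gamma}+K_0(1+r+m)^{-\gamma}\big].
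\]
The claim follows from $\int_0^\infty m^{-1/\alpha}(A+m)^{-\gamma}\dd m=CA^{-\eta}$.
\end{proof}

\begin{proof}[Proof of \eqref{linA}]
First let $v$ be bounded and vanish outside $[-R,R]$.
Lemma~\ref{lem:barrier} gives $\norm{P_\rho(\tau,0)v}_1\le C_R\rho e^{-\tau/\rho}\norm{v}_\infty$.
We insert this into \eqref{splitest} with $\rho=\sqrt t$ and use \eqref{nu}. After a shift in time we obtain
\begin{equation}\label{inner}
 \norm{\partial_xP(2t,t)v}_1\le C_R\,t^{(1-\alpha)/2}\norm{v}_\infty\qquad\text{for }t\ge\rho_0^2 .
\end{equation}

Now let $w$ and $V$ be as in Lemma~\ref{lem:far}, and let $r\ge1$ and $t\ge\max\{2r,\rho_0^2\}$.
Write $w(t)=v+\tilde w$, where $\tilde w$ is continuous, equals $w(t)$ outside $[-R,R]$, and is affine on $[-R,R]$. Since $w(t)\in W^{1,1}$,
\[
 \norm{\tilde w'}_1\le2\norm{\partial_xw(t)}_{L^1(|x|>R)},\qquad \norm{v}_\infty\le2\norm{\partial_xw(t)}_1 .
\]
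We apply \eqref{inner} to $v$, and \ref{P3} together with Lemma~\ref{lem:far} to $\tilde w$. This gives
\[
 (2t)^{1/\alpha}\norm{\partial_xw(2t)}_1\le C\norm{w(r)}_1+\big(CR^{-\eta}+Cr^{-\eta}+C_R\,t^{(1-\alpha)/2}\big)V(t),
\]
with $C$ independent of $R$ and $r$.
Fix first $R$ and $r$, and then $t_1\ge\max\{2r,\rho_0^2\}$, so that the factor in front of $V(t)$ is at most $1/2$ for $t\ge t_1$.
Using \eqref{local} on $(0,2t_1]$, we get $V(t)\le C\norm{g}_1+\frac12V(t)$ for all $t>0$.
Since $V(t)$ is finite, $V(t)\le C\norm{g}_1$.

Lemma~\ref{lem:far} with $j=0$, $r=0$ and $R=1$ now gives $\norm{w(t)}_{L^1(|x|>1)}\le C\norm{g}_1$.
On $[-1,1]$ we use $\norm{w(t)}_\infty\le\norm{\partial_xw(t)}_1$ if $t\ge1$, and \eqref{local} if $t\le1$.
\end{proof}

\begin{lemma}\label{lem:rapid}
For every sufficiently small $\eps>0$ there are $C$ and $t_2$ such that, if $t\ge t_2$ and $g\in L^1$ vanishes outside $I_t$, then
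\[
 \norm{P_{\eps t}(t-1,0)g}_1\le Ct^{-\omega-1}\norm{g}_1 .
\]
\end{lemma}

\begin{proof}
Let $\rho:=\eps t$ and define $\delta$ by $\delta^{1-1/\alpha}=t^{-\omega-1}$.
Write $P_\rho(\delta,0)g=g_1+g_2$ with $g_1:=\one_{I_{t+1}}(G_\delta*g)$. By \ref{P1} and \eqref{kernel},
\[
 \norm{g_1}_\infty\le C\delta^{-1/\alpha}\norm{g}_1,\qquad \norm{g_2}_1\le C(\delta^{1-1/\alpha}+\delta)\norm{g}_1\le Ct^{-\omega-1}\norm{g}_1 .
\]
By \ref{P2} and \eqref{linA}, $\norm{P_\rho(t-1,\delta)g_2}_1\le C\norm{g_2}_1$. Lemma~\ref{lem:barrier} gives
\[
 \norm{P_\rho(t-1,\delta)g_1}_1\le C\delta^{-1/\alpha}\rho\,e^{-\lambda(q-1)t}\norm{g}_1=C\delta^{-1/\alpha}(\eps t)^{1-\kappa(q-1)/\eps}\norm{g}_1 .
\]
The factor $\delta^{-1/\alpha}$ is a fixed power of $t$, so the claim holds for small $\eps$.
\end{proof}

\begin{proof}[Proof of \eqref{linB} and \eqref{linC}]
For \eqref{linB} we may assume $g\ge0$. Put $m(t):=\norm{P(t,0)g}_1$.
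We estimate the evolution of $g\one_{\R\setminus I_t}$ by \eqref{linA}.
For $g\one_{I_t}$ we use \eqref{split} with $\rho=\eps t$, together with Lemma~\ref{lem:rapid}, \eqref{linA}, \eqref{nu} and \ref{P2}. The result is
\[
 m(t)\le C\int_{\R\setminus I_t}g\dd y+C\jb{t}^{-2}\norm{g}_1+C\jb{t}^{-\alpha}\int_0^tm(\tau)\dd\tau .
\]
For $t\le t_2$ this holds by \eqref{linA}.
The integral of the first two terms over $t>0$ is at most $C\norm{\jb{\cdot}g}_1$, and $\jb{t}^{-\alpha}$ is integrable.
Gronwall's inequality for $\int_0^tm$ gives \eqref{linB}.

For $t\ge t_2$, estimate \eqref{linC} follows from \eqref{splitest} with $\rho=\eps t$, Lemma~\ref{lem:rapid}, \ref{P2} and \eqref{linB}.
Indeed, $\norm{\nu_{\eps t}'}_1\le Ct^{-1-\alpha}$, and this norm vanishes if $\alpha=2$.
For $1\le t\le t_2$ we use \eqref{local} and \eqref{smooth}.
\end{proof}

\section{Convergence rates toward traveling waves}\label{sec:rates}

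To apply Theorem~\ref{thm:lin} we must verify \eqref{H} for the drift \eqref{eq:b} of a large solution. By Proposition~\ref{prop:profile},
\begin{equation}\label{tail}
 |\ub(x)-u_\pm|\le C\jb{x}^{1-\alpha}\qquad\text{for }\pm x\ge0,
\end{equation}
and clearly $|b-f'(\ub)|\le C|U|$. So the following \emph{a-priori} estimate suffices.

\begin{lemma}\label{lem:apriori}
Assume \eqref{dataA} or \eqref{dataB}. Let $\gamma:=\min\{\frac12,\alpha-1\}$ if $\alpha<2$, and $\gamma:=1$ if $\alpha=2$. Then $1-1/\alpha<\gamma\le\alpha-1$ and
\[
 |U(x,t)|\le C\big(\jb{x}^{-\gamma}+(1+t)^{-\gamma}\big),
\]
where $C$ depends on $u_0$ only through $M$.
\end{lemma}

\begin{proof}
Since $U$ is bounded, it suffices to consider a point $(x_*,t_*)$ with $|x_*|$ and $t_*$ large. We take $x_*>0$; the other case is symmetric.

\emph{The case $\alpha<2$.}
By \eqref{local} and \ref{P3}, $\norm{U(t)}_1\le C$ for $t\ge1$.
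Let $\widetilde L:=D-f'(u)\partial_x$, $B:=\max_{|v|\le M}|f'(v)|$ and
\[
 \tau:=\min\{t_*/2,\ x_*/(B+2)\}\ge1,\qquad r:=t_*-\tau\ge1 .
\]
For $r\le t\le t_*$ define
\[
 \psi(x,t):=A\Big[\chi\Big(\frac{x-B(t-r)}{\tau}\Big)+\tau^{1-\alpha}+\norm{D\chi}_\infty\tau^{-\alpha}(t-r)\Big].
\]
Since $(f'(u)-B)\chi'\ge0$, we have $(\partial_t-\widetilde L)\psi\ge0$.
By \eqref{tail} we can choose $A$, independently of $\tau$, so that $\psi\ge|\ub-u_+|$.
Each of the two functions $z:=\pm(u-u_+)-\psi$ then satisfies $z\le|U|$, and therefore
\[
 (\partial_t-\widetilde L+J_\rho)z\le J_\rho z\le\norm{\nu_\rho}_\infty\norm{U(t)}_1\le C\rho^{-1-\alpha}.
\]
Properties \ref{P2} and \ref{P4} for the drift $f'(u)$ give
\[
 z(\cdot,t_*)\le C\exp(-c_0\tau\rho^{-\alpha})+C\rho^{-1}.
\]
For $\rho=\sqrt\tau$ the right-hand side is at most $C\tau^{-1/2}$, because $\alpha<2$.
Also $\psi(x_*,t_*)\le C\tau^{1-\alpha}$. Hence $|u(x_*,t_*)-u_+|\le C\tau^{-\gamma}$, and the claim follows with \eqref{tail}.

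\emph{The case $\alpha=2$.}
Let $\overline P(t)$ be the semigroup with drift $f'(\ub)$.
Choose $\Lambda>0$ with $|b-f'(\ub)|\le\Lambda|U|$.
The functions $z=e^{\pm\Lambda W}-1$, familiar from the Cole-Hopf transformation, satisfy $\partial_tz+f'(\ub)\partial_xz-\partial_x^2z\le0$. Hence
\begin{equation}\label{CH}
 \pm\Lambda W(t)\le e^{\pm\Lambda W(t)}-1\le\overline P(t)\big(e^{\pm\Lambda W_0}-1\big).
\end{equation}
The drift $f'(\ub)$ satisfies \eqref{H}, so \eqref{linA} gives $\norm{W(t)}_\infty\le Ct^{-1/2}$.
By \eqref{local}, also $\norm{U(t)}_\infty\le Ct^{-1/2}$.

Let $\ell:=\frac12\min\{x_*,\sqrt{t_*}\}$ and
\[
 w(y,\tau):=W\big(x_*+\ell y+a_+\ell^2\tau,\ t_*+\ell^2\tau\big)\qquad\text{for }|y|<1,\ -1<\tau\le0 .
\]
Then $\partial_\tau w+\ell(b-a_+)\partial_yw=\partial_y^2w$.
Since $a_+\tau\ge0$, only points with $x\ge\ell$ and $t\ge3t_*/4$ occur, and at such points $\ell|b-a_+|\le C$.
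The interior gradient estimate for the heat equation with bounded drift (a consequence of the local $L^p$ estimates in \cite[Chapter VII]{Lieberman}) gives $|\partial_yw(0,0)|\le C\sup|w|$.
Thus $|U(x_*,t_*)|\le C\ell^{-1}t_*^{-1/2}\le C\ell^{-2}\le C(x_*^{-2}+t_*^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weight}]
By Lemmas~\ref{lem:CP} and~\ref{lem:apriori}, $U(t)=\partial_xP(t,0)W_0$, and the drift satisfies \eqref{H} with $K$ controlled by $M$.
Under \eqref{dataA}, estimate \eqref{decay} follows from \eqref{linA} at time $t-\frac12$ and \eqref{smooth}.
The same argument applied to $W_0\one_{\R\setminus I_t}$, together with \eqref{linC} for $W_0\one_{I_t}$, proves \eqref{masterA}.
Estimate \eqref{weighted} follows, because $\jb{y}\le Ct^{\max\{1-\beta,0\}}\jb{y}^\beta$ on $I_t$, $\jb{y}\ge ct$ outside $I_t$, and $\omega-1\ge1/\alpha$.

Under \eqref{dataB}, let $g\in C_0$ equal $W_0$ outside $I_t$ and be affine on $I_t$. Then
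\[
 \norm{g}_\infty\le\norm{g'}_1\le2\int_{\R\setminus I_t}|U_0|\dd y,\qquad t^{-1-\alpha}\int_{I_t}\jb{y}|g|\dd y\le C\norm{g}_\infty .
\]
Applying \eqref{smooth} to $g$ and \eqref{linC} to $W_0-g$ gives \eqref{masterB}.
The first term in \eqref{masterB} is $O(t^{1-\alpha})$ since $W_0$ is bounded, and the second tends to zero since $U_0\in L^1$.
\end{proof}

\section{Optimality of the convergence rates}\label{sec:opt}

We first prove Theorem~\ref{thm:opt}. The datum consists of widely separated bumps, each of which displaces the shock when it arrives.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Consider all data with $\norm{W_0}_{W^{3,1}}\le\delta\le1$.
By \ref{P1}, \ref{P2} and \eqref{local}, they satisfy $\norm{U(t)}_\infty\le C\delta$ for all $t\ge0$.
We interpolate this bound with Lemma~\ref{lem:apriori}. It follows that all their drifts satisfy \eqref{H} with a fixed, slightly smaller admissible $\gamma$, a fixed $K$, and a constant $K_0$ that tends to zero with $\delta$.
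Lemma~\ref{lem:far} with $j=1$, $r=0$ and \eqref{linA} give
\[
 \big|\big(P(T,0)g-S_\pm(T)g\big)(\pm R)\big|\le C(R^{-\eta}+K_0)T^{-1/\alpha}\norm{g}_1 .
\]
Put $c_*:=G_1(0)/8$, and fix $R$ and $\delta$ so that $C(R^{-\eta}+K_0)\le c_*$.
For $g_T:=\zeta(\cdot+a_+T)/\norm{\zeta}_1$ we have, as $T\to\infty$,
\[
 T^{1/\alpha}(S_+(T)g_T)(R)\to G_1(0),\qquad T^{1/\alpha}(S_-(T)g_T)(-R)\to0 .
\]
Hence there is $T_0\ge1$ such that, for all these drifts,
\begin{equation}\label{bump}
 \norm{\partial_xP(T,0)g_T}_{L^1(-R,R)}\ge4c_*T^{-1/\alpha}\qquad\text{for }T\ge T_0 .
\end{equation}

Let $W_0:=\sum_{n\ge1}N^{-n}T_n^{-\beta}g_{T_n}$ with $N\ge2$ and $T_n\ge2T_{n-1}$.
Then $\norm{\jb{\cdot}^\beta W_0}_1+\norm{W_0}_{W^{3,1}}\le C/N$, which is at most $\delta$ for large $N$.
Put $\delta_n:=N^{-n}T_n^{-\beta-1/\alpha}$.
By \eqref{linA}, the terms with index greater than $n$ contribute at most $C\delta_n/N$ to $\norm{U(T_n)}_1$. We fix $N$ so large that this is at most $c_*\delta_n$.

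If $T_n/T_{n-1}$ is large, the terms with index less than $n$ are supported in $I_{T_n}$. By \eqref{linC} they then contribute at most $CT_{n-1}T_n^{-\omega}$.
Since $\omega>\beta+1/\alpha$, we can choose the $T_n$ recursively so that this is at most $c_*\delta_n$, and so that $e(T_n)\le N^{-n}/n$.
The choice is not circular, because all constants are uniform over the data under consideration.
By \eqref{bump},
\[
 \norm{U(T_n)}_{L^1(-R,R)}\ge2c_*\delta_n\ge2c_*\,n\,e(T_n)\,T_n^{-\beta-1/\alpha}.
\]
H\"older's inequality on $(-R,R)$ gives the claim for every $p$.
\end{proof}

For Theorem~\ref{thm:asym} we need the evolution of slowly varying data. Define
\[
 \pi_+:=\frac{u_--\ub}{u_--u_+},\qquad \pi_-:=1-\pi_+,\qquad Z_T[g](x):=\sum_\pm\pi_\pm(x)\,g\Big(\frac xT-a_\pm\Big).
\]

\begin{lemma}\label{lem:slow}
Assume \eqref{dataB}, and let $P$ correspond to the drift \eqref{eq:b}. For $g\in C_b^2(\R)$ and fixed $r\ge0$,
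\[
 \big\|P(T,r)\,g(\cdot/T)-Z_T[g]\big\|_\infty\longrightarrow0\qquad\text{as }T\to\infty .
\]
\end{lemma}

\begin{proof}
Let $g_\pm(x,t):=g((x-a_\pm t)/T)$ and $\psi:=\pi_+g_++\pi_-g_-$.
Then $\psi(T)=Z_T[g]$ and $\psi(r)=g(\cdot/T)+O(1/T)$. Since $D\pi_\pm=f'(\ub)\pi_\pm'$,
\[
 F:=(\partial_t-L)\psi=(b-f'(\ub))\pi_+'(g_+-g_-)+\sum_\pm\big[\pi_\pm(b-a_\pm)\partial_xg_\pm-\pi_\pm Dg_\pm-\Gamma(\pi_\pm,g_\pm)\big].
\]
Consequently
\begin{equation}\label{resid}
 |F(\cdot,t)|\le C\norm{U(t)}_\infty|\ub'|+CT^{-1}\big(\phi+\norm{U(t)}_\infty+T^{1-\alpha}\big),
\end{equation}
where
\[
 \phi(x):=\pi_+(x)\pi_-(x)+\int_\R|\ub(x+z)-\ub(x)|\,|z|\,\nu(z)\dd z .
\]
By dominated convergence $\phi\in C_0$, and by Theorem~\ref{thm:weight} $\norm{U(t)}_\infty\to0$.
In view of \ref{P4}, we must show that $\int_r^T\norm{P(T,t)F(t)}_\infty\dd t\to0$.

Approximating $\phi$ uniformly by integrable functions and using \eqref{linA}, we see that $\norm{P(t+\tau,t)\phi}_\infty\to0$ as $\tau\to\infty$, uniformly in $t$.
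So the second term in \eqref{resid} contributes $o(1)$.

For the first term we split $|\ub'|$ into its parts on $I_\tau$ and on $\R\setminus I_\tau$. Then \eqref{linC}, \eqref{linA} and \eqref{tail} give
\[
 \big\|P(t+\tau,t)|\ub'|\big\|_\infty\le C\big(\jb{\tau}^{-\alpha}+\jb{\tau}^{1-\alpha-1/\alpha}\big).
\]
For $\tau\le1$ this holds by \ref{P2}.
The right-hand side is integrable in $\tau$ because $\alpha+1/\alpha>2$. Hence its convolution with $\norm{U(\cdot)}_\infty$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
In this proof $o(1)$ refers to the norm of $L^\infty(\R)$ as $T\to\infty$.
Take $\eps$ as in Lemma~\ref{lem:rapid} with $[-\eps,\eps]\subset I_1$. Put $\rho:=\eps T$, $v_T:=\zeta(\cdot/\rho)W_0$, and for $\pm y>0$,
\[
 g_0(y):=\big(1-\zeta(y/\eps)\big)A_\pm|y|^{-\mu},\qquad g_1(y):=\big(1-\zeta(y/\eps)\big)c_\mp|y|^{-1-\alpha}.
\]
Then $T^\mu(W_0-v_T)=g_0(\cdot/T)+o(1)$. By Lemma~\ref{lem:slow},
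\[
 T^\mu P(T,0)(W_0-v_T)=Z_T[g_0]+o(1).
\]
If $\mu<1+\alpha$, then \eqref{linC} gives
\[
 T^\mu\norm{P(T,0)v_T}_\infty\le CT^{\mu-1-\alpha}\int_{I_T}\jb{y}^{1-\mu}\dd y\longrightarrow0 .
\]

Let $\mu=1+\alpha$. Then $\jb{\cdot}W_0\in L^1$, so $W\in L^1(\R\times(0,\infty))$ by \eqref{linB}.
By \eqref{split}, Lemma~\ref{lem:rapid} and \eqref{local},
\[
 T^\mu P(T,0)v_T=\int_0^{T-1}P(T,\tau)\,T^{1+\alpha}J_\rho P_\rho(\tau,0)v_T\dd\tau+o(1).
\]
The $L^\infty$ norm of the integrand is at most $C\|P(\tau,0)|W_0|\|_1$, which is integrable by \eqref{linB}.
For fixed $\tau$ we have $P_\rho(\tau,0)v_T\to W(\tau)$ in $L^1$, by \ref{P4} and \eqref{nu}.
Since $T^{1+\alpha}J_\rho v(x)=\int_\R v(y)g_1((x-y)/T)\dd y$, it follows that
\[
 T^{1+\alpha}J_\rho P_\rho(\tau,0)v_T=g_1(\cdot/T)\int_\R W(y,\tau)\dd y+o(1).
\]
Lemma~\ref{lem:slow} and dominated convergence give $T^\mu P(T,0)v_T=\mathcal MZ_T[g_1]+o(1)$.

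In both cases we have shown that
\begin{equation}\label{Wasym}
 T^\mu W(T)=Z_T[g]+o(1),\qquad\text{where } g:=g_0+\mathcal Mg_1\text{ and } g(-a_\pm)=\ell_\pm .
\end{equation}
In particular $T^\mu W(\pm\sqrt T,T)\to\ell_\pm$. Since $\norm{U(T)}_1\ge2\norm{W(T)}_\infty$, this proves the lower bound.
By \ref{P1}, $T^\mu W(T)$ is bounded in $C^{1,(\alpha-1)/2}$, and so is $Z_T[g]$.
By interpolation, \eqref{Wasym} may therefore be differentiated.
Since $\ub'\in C_0$, we have $\partial_xZ_T[g]=(\ell_+-\ell_-)\pi_+'+o(1)$, which is the asserted limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Relative to the profile $\ub_*$, the datum satisfies \eqref{dataB} for some $M$. For large $\pm x$ we have $W_0(x)=\int_{x-x_0}^x(\ub-u_\pm)\dd y$.
By \eqref{exacttail}, Theorem~\ref{thm:asym} applies with
\[
 \mu=\alpha-1,\qquad A_\pm=-\frac{x_0(u_--u_+)c_\mp}{\alpha(\alpha-1)a_\pm}.
\]
This gives the stated limit. The limit is non-zero, so the lower bounds follow.
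The upper bounds follow from \eqref{masterB} and \eqref{tail}.
\end{proof}

We close this section by showing that Theorem~\ref{thm:main} fails without \eqref{Lax}.

\begin{proposition}\label{prop:sonic}
Let $\alpha=2$. There are $f\in C^\infty(\R)$, a profile with $f'(u_+)=s$, and $W_0\in W^{1,1}\cap W^{1,\infty}$ such that $\limsup_{t\to\infty}t^{1/2}\norm{U(t)}_1=\infty$.
\end{proposition}

\begin{proof}
For $n\ge1$ let $v_n:=2^{-n}$, $d_n:=v_n/8$, $k_n:=2^{-n^2}$ and $\eps_n:=k_n^8$.
With a dyadic partition of unity we construct $f\in C^\infty(\R)$ such that $f(0)=f'(0)=f(1)=0$, $f<0$ on $(0,1)$, and
\[
 f(v)=-k_n\big(\eps_n^2+(v-v_n)^2\big)\qquad\text{for }|v-v_n|\le d_n .
\]
The equation $\ub'=f(\ub)$ defines a profile with $u_-=1$, $u_+=0$ and $s=0$. Put
\[
 g_n:=\max\Big\{0,\ d_n-(\ub-v_n)\arctan\frac{\ub-v_n}{\eps_n}\Big\}.
\]
Then $\max g_n=d_n$ and $|g_n'|\le C|\ub'|$.
The interval $\{g_n>0\}$ is contained in $\{|\ub-v_n|<d_n\}$, so its length is at most $\pi/(k_n\eps_n)$.
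Hence $W_0:=\sum_n\eps_n^{5/4}g_n$ belongs to $W^{1,1}\cap W^{1,\infty}$.

On $\{g_n>0\}$ a direct computation gives $g_n''-f'(\ub)g_n'=-2k_n^2\eps_n^3$.
The maximum principle on this interval yields $\overline P(t)g_n\ge g_n-2\eps_n^3t$.
Inequality \eqref{CH} did not use \eqref{Lax}, and with the lower sign it gives $W(t)\ge c\overline P(t)W_0$.
At the times $t_n:=d_n/(4\eps_n^3)$ we obtain
\[
 t_n^{1/2}\norm{U(t_n)}_1\ge t_n^{1/2}\norm{W(t_n)}_\infty\ge c\,d_n^{3/2}\eps_n^{-1/4}\longrightarrow\infty .\qedhere
\]
\end{proof}

\appendix
\section{Traveling wave profiles}\label{app}

We keep the normalization $s=0$ and $f(u_\pm)=0$, with $u_+<u_-$. This appendix uses only Section~\ref{sec:ref}.

\begin{proposition}\label{prop:profile}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f<0$ on $(u_+,u_-)$, then a profile exists.
\item If $f$ is convex, then every profile satisfies \eqref{Lax}.
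\item A profile satisfying \eqref{Lax} approaches $u_\pm$ exponentially if $\alpha=2$. If $\alpha<2$, then
\begin{equation}\label{exacttail}
 \lim_{x\to\pm\infty}|x|^{\alpha-1}\big(\ub(x)-u_\pm\big)=-\frac{(u_--u_+)\,c_\mp}{\alpha(\alpha-1)\,a_\pm}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $\alpha=2$ all claims follow from the equation $\ub'=f(\ub)$. Let $\alpha<2$ and put
\[
 \cK(x):=\frac{c_\mp|x|^{1-\alpha}}{\alpha(\alpha-1)}\qquad\text{for }\pm x>0 .
\]
If $v'\in L^1\cap L^\infty$, then $\cK*v'\in C_0$. Taylor's formula in \eqref{eq:D} and mollification show that $Dv=\partial_x(\cK*v')$.
So the profile equation is equivalent to
\begin{equation}\label{TWE}
 f(\ub)=\cK*\ub'.
\end{equation}
We will use that $\int_I\cK\dd x\le C|I|^{2-\alpha}$ for every interval $I$.

(i) The set $\mathcal C$ of non-increasing functions $\R\to[u_+,u_-]$ is convex and compact in $L^1_{\mathrm{loc}}$.
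For $v\in\mathcal C$ let $P^v(t)$ be the semigroup with drift $f'(v)$. With $v_*:=u_++(u_--u_+)\chi$ and $\eps>0$, put
\[
 \Phi(v):=\eps\int_0^\infty e^{-\eps t}P^v(t)v_*\dd t .
\]
By Lemma~\ref{lem:P}, $\Phi$ maps $\mathcal C$ continuously into itself. Moreover, $\Phi(v)$ has the limits $u_\pm$ and a Lipschitz constant independent of $v$ and $\eps$.
The Schauder-Tychonoff theorem gives a fixed point $v_\eps$, which solves $Dv_\eps-\partial_xf(v_\eps)=\eps(v_\eps-v_*)$. Thus
\[
 E_\eps:=f(v_\eps)-\cK*v_\eps'\in C_0\qquad\text{satisfies}\qquad E_\eps'=\eps(v_*-v_\eps).
\]
This derivative is $O(\eps)$, non-negative for $x\le1$ and non-positive for $x\ge2$. Hence $E_\eps\ge-C\eps$.
On the other hand $E_\eps\le\cK*|v_\eps'|$, and the mean of the latter function over any interval of length $\ell$ is at most $C\ell^{1-\alpha}$.
Therefore $E_\eps\le C(\ell^{1-\alpha}+\eps\ell)$ for all $\ell>0$. So $E_\eps\to0$ uniformly as $\eps\to0$.

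Translate $v_\eps$ so that $v_\eps(0)=(u_-+u_+)/2$. A subsequence converges locally uniformly to a Lipschitz function $\ub\in\mathcal C$.
The derivatives are bounded in $L^1\cap L^\infty$, and $\cK$ is locally integrable and vanishes at infinity. Hence $\cK*v_\eps'\to\cK*\ub'$ pointwise, and \eqref{TWE} holds.
By \eqref{TWE}, the limits $\ub(\pm\infty)$ are zeros of $f$ in $[u_+,u_-]$. They lie on opposite sides of $\ub(0)$, so they equal $u_\pm$.

(ii) By \eqref{TWE}, $f$ is negative somewhere in $(u_+,u_-)$. Convexity and $f(u_\pm)=0$ then give \eqref{Lax}.

(iii) For $x>0$, equation \eqref{TWE} gives
\[
 x^{\alpha-2}\int_0^x|f(\ub)|\dd\xi=\int_\R|\ub'(y)|\Big(x^{\alpha-2}\int_0^x\cK(\xi-y)\dd\xi\Big)\dd y .
\]
The inner expression is bounded and tends to $\cK(1)/(2-\alpha)$ for each $y$ as $x\to\infty$.
Since $|f(\ub)|=(|a_+|+o(1))(\ub-u_+)$ at $+\infty$, dominated convergence yields
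\[
 x^{\alpha-2}\int_0^x(\ub-u_+)\dd\xi\longrightarrow\frac{(u_--u_+)\cK(1)}{(2-\alpha)|a_+|}.
\]
By monotonicity, $\ub(x)$ lies between the means of $\ub$ over $[x,(1+\delta)x]$ and over $[(1-\delta)x,x]$.
Letting $x\to\infty$ and then $\delta\to0$ proves \eqref{exacttail} at $+\infty$. The argument at $-\infty$ is the same.
\end{proof}

\end{document}
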